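\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\e{\varepsilon}
\def\un{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{center}
\begin{LARGE}
The simple genetic algorithm\\[3pt]
for arbitrary population sizes
\end{LARGE}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study the simple genetic algorithm on binary words of length $\ell$,
with fitness proportional selection, uniform crossover and mutation
probability $a/\ell$. The fitness of a word is its number of ones.
Oliveto and Witt proved that the algorithm is inefficient when the
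population size is at most $\ell^{1/4-\e}$. We prove that it is
inefficient for every population size: exponentially many evaluations
are needed to reach any fixed proportion of ones larger than
$(1+a)/(1+2a)$. This level, equal to $2/3$ for the standard mutation
rate, is optimal. More precisely, when the ratio of the population size
to $\ell$ converges, the whole population settles for an exponentially
long time on a plateau, whose height we compute.
\end{abstract}

\section{Introduction}
A genetic algorithm looks for the maximum of a function by imitating an
evolving population. Its textbook version, the simple genetic
algorithm~\cite{Holland,Goldberg}, maintains $m$ binary words of length
$\ell$. Parents are chosen with probabilities proportional to their
fitness, they are recombined by crossover, and each bit of the child
mutates with a probability of order $1/\ell$. In other words, it is a
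Wright--Fisher model with recombination. The first test for such an
algorithm is the function OneMax, which counts the ones in a word, and
which a randomized local search maximizes in about $\ell\ln\ell$ evaluations.
Is there a population size for which the simple genetic algorithm passes
this test in polynomial time? The answer involves three phenomena.

\textbf{Stagnation.}
A good bit has a selective advantage of order $1/\ell$, which is also the
rate at which mutation destroys it. The population stops improving at a
distance of order $\ell$ from the optimum, and no individual gets far
ahead of the others before an exponential time.

\textbf{Plateau.}
The level at which the progress stops is deterministic. It results from
a balance between selection, mutation and genetic drift at each locus.

\textbf{Critical population size.}
If $m$ is small compared to $\ell$, the proportion of ones stays close to
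$1/2$, as in a random word. Selection becomes visible when $m$ is of
order $\ell$, and its effect saturates beyond this order.

Stagnation is well understood for the algorithm without crossover. It was
studied by Neumann, Oliveto and Witt~\cite{NOW} and by
Lehre~\cite{Lehre}, and Doerr~\cite{Doerr} proved an exponential lower
bound valid for all population sizes. Crossover is a serious obstacle,
since a child may be much fitter than both of its parents. Oliveto and
Witt treated the algorithm with uniform crossover and mutation
probability $1/\ell$, first for $m\leq\ell^{1/8-\e}$~\cite{OW1}, then for
$m\leq\ell^{1/4-\e}$~\cite{OW2}. In this range, the proportion of ones
stays close to $1/2$ during $\exp(\ell^{\delta})$ generations, for some
$\delta>0$. Their proofs exploit the loss of diversity in a small
population, and to our knowledge the case of larger populations has
remained open. It is a natural place to hope for efficiency: with
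stronger selection schemes, large populations do find the optimum in
polynomial time~\cite{CDEL}.

We settle this question for all population sizes. Our setting and the form of our results parallel
the work of Dalmau~\cite{Dalmau} on quasispecies, which extends that of
Cerf~\cite{CerfWF}. There, a Wright--Fisher process without
recombination, with $m$ of order $\ell$, is treated as a random
perturbation of a dynamical system. Large deviations estimates, uniform
in the starting point, replace monotone couplings and yield an
exponential persistence time, while a neutral process describes the phase
in which selection plays no role. We too compare the process
with a dynamical system. The difficulty here is
that the population lives far from the optimum, so that it cannot be
described by finitely many Hamming classes. We follow instead the $\ell$
allele frequencies, and we have to control both the correlations between
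loci and the extreme individuals, with exponentially small error
probabilities.

Several other ideas that we use are classical. The infinite population
limit of the algorithm is studied in~\cite{NV}, and its link with
quasispecies in~\cite{CerfGA}. That recombination keeps weakly selected
loci almost independent is the principle of quasi linkage
equilibrium~\cite{Kimura,Nagylaki}. The equilibrium of one locus is due
to Wright~\cite{Wright}, and mean field limits similar to ours are
derived from multilocus diffusions in~\cite{CLS}. We also use exponential
drift estimates~\cite{Hajek}, the ancestral splitting of a set of
loci~\cite{RRS}, and conditioning on the pedigree~\cite{BEV}.

Section~\ref{model} defines the algorithm and its limit. Section~\ref{result}
contains the theorems and an outline of their proofs, which occupy the
rest of the paper.

\section{The model}\label{model}
We fix two parameters $a>0$ and $r\in\,]0,1]$. The genotypes are the
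elements of $\{0,1\}^\ell$, where $\ell>2a$, and the mutation probability
is $q=a/\ell$. The fitness of a genotype $x$ is its proportion of ones,
$$\chi(x)\,=\,(x_1+\cdots+x_\ell)/\ell\,.$$
The normalization by $\ell$ has no effect on the algorithm. Let $\nu$ be
a probability measure on the genotypes.

\textbf{Selection.} We set $\hat\nu(x)=\chi(x)\nu(x)/\nu(\chi)$. If
$\nu(\chi)=0$, we set $\hat\nu=\nu$.

\textbf{Reproduction.} We denote by $R\nu$ the law of a child built as
follows. Two parents are drawn independently from $\nu$. With probability
$r$ a uniform crossover occurs: each locus is copied from one of the two
parents, according to independent fair coins. With probability $1-r$ the
first parent is copied entirely. Finally, each bit is flipped
independently with probability $q$.

The population at time $n$ is $X_n=(X^1_n,\dots,X^m_n)$, its empirical
measure is $\nu_n$, and $\cF_n$ is the history up to time $n$. The
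individuals of $X_0$ are independent and uniform. Given $\cF_n$, the
individuals of $X_{n+1}$ are independent, with common law
$$G_n\,=\,R\hat\nu_n\,.$$
The algorithm of~\cite{OW2} is the case $a=r=1$.

\textbf{Notation.} Let $p(\nu)\in[0,1]^\ell$ be the mean of $\nu$, that
is, the vector of the allele frequencies. Let $\Gamma(\nu)$ be the
covariance matrix of $\nu$, and let $D(\nu)$ be the same matrix with its
diagonal set to $0$. We write $p_n=p(\nu_n)$, $\Gamma_n=\Gamma(\nu_n)$,
$D_n=D(\nu_n)$, and $f_n=\nu_n(\chi)$ for the mean fitness. The vector
$(1,\dots,1)$ is denoted by $\un$. The symbol $\|\cdot\|$ stands for the
Euclidean norm of a vector and the operator norm of a matrix. Symmetric
matrices are compared as quadratic forms.

Set $\theta=(1-r/2)(1-2q)^2$. Two distinct loci are inherited from the
same parent with probability $1-r/2$, and from independent parents
otherwise. Therefore
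\begin{equation}\label{repro}
D(R\nu)=\theta D(\nu)\,,\qquad
\Gamma(R\nu)\,\leq\,\theta\,\Gamma(\nu)+I/4\,.
\end{equation}
As for the means, if $f_n>0$, we have
\begin{equation}\label{drift}
d_n\,:=\,p(G_n)-p_n\,=\,(1-2q)\frac{\Gamma_n\un}{\ell f_n}+q(\un-2p_n)\,.
\end{equation}
Since a variance is the minimum of the mean square deviations from a
constant, for two probability measures $\nu,\nu'$ and $b\geq1$,
\begin{equation}\label{compare}
\nu'\leq b\,\nu\quad\Longrightarrow\quad\Gamma(\nu')\leq b\,\Gamma(\nu)\,.
\end{equation}

We will work along sequences of pairs $(\ell,m)$ such that
\begin{equation}\label{regime}
\ell\to\infty\,,\qquad\frac m\ell\to\alpha\in[0,+\infty]\,,\qquad
\frac{\ln m}{\ell}\to0\,.
\end{equation}
Let us describe the limit dynamics for $\alpha>0$, with the convention
$1/\infty=0$. Time is counted in units of $\ell$ generations. A single
locus with selection coefficient $s/\ell$ corresponds to the generator
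$$\cL_sh(p)\,=\,\frac{p(1-p)}{2\alpha}\,h''(p)
+\big(sp(1-p)+a(1-2p)\big)h'(p)\,.$$
Formula~\eqref{drift} suggests taking for $s$ the inverse of the mean
fitness. For a sequence $z=(z_k)_{k\geq0}$ and $k\geq1$, we set
$$(\cA_sz)_k\,=\,\frac{k(k-1)}{2\alpha}(z_{k-1}-z_k)
+sk(z_{k+1}-z_k)+ak(z_{k-1}-2z_k)\,.$$
For the sequence $z_k=(1-p)^k$, we have $\cL_sz_k=(\cA_sz)_k$. The moments
of the frequency of zeros at a random locus should thus obey the
dynamical system
\begin{equation}\label{system}
z_k'(t)\,=\,\big(\cA_{s(t)}z(t)\big)_k\,,\quad k\geq1\,,\qquad
s(t)\,=\,\frac1{1-z_1(t)}\,.
\end{equation}
For $0<\alpha<\infty$ and $s\geq0$, let $\Lambda(s)$ be the mean of
Wright's distribution,
$$\Lambda(s)\,=\,
\frac{\int_0^1p\,e^{2\alpha sp}\big(p(1-p)\big)^{2\alpha a-1}dp}
{\int_0^1e^{2\alpha sp}\big(p(1-p)\big)^{2\alpha a-1}dp}\,.$$
For $\alpha=\infty$, let $\Lambda(s)$ be the root in $[1/2,1[$ of
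$sp(1-p)=a(2p-1)$. The next proposition is proved in the appendix.

\begin{proposition}\label{limit}
Let $\alpha\in\,]0,+\infty]$. The equation $y=\Lambda(1/y)$ has a unique
solution $\rho(\alpha)$ in $]0,1]$, and $\rho(\alpha)>1/2$. If $z$ solves
\eqref{system} on $]-\infty,0]$, with
$1=z_0\geq z_1\geq z_2\geq\cdots\geq0$ and $z_1\leq2/3$, then $1-z_1$ is
constant and equal to $\rho(\alpha)$.
\end{proposition}
We set $\rho(0)=1/2$. For $\alpha=\infty$ the equation reads
$1-y=a(2y-1)$, and its solution is
$$\rho^*\,=\,\rho(\infty)\,=\,\frac{1+a}{1+2a}\,.$$

\section{Main result}\label{result}
We list the individuals in the order $X^1_0,\dots,X^m_0,X^1_1,\dots$, and
we denote by $H(y)$ the rank of the first one whose fitness is at least
$y$. Thus $H(1)$ is the number of evaluations needed to find the optimum.

\begin{theorem}\label{main}
For every $\e>0$ there exist $c>0$ and $\ell_0$, depending only on $a$,
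$r$ and $\e$, such that
$$\forall\,\ell\geq\ell_0\quad\forall\,m\geq1\qquad
P\big(H(\rho^*+\e)\leq e^{c\ell}\big)\,\leq\,e^{-c\ell}\,.$$
\end{theorem}

The second theorem gives the height of the plateau.

\begin{theorem}\label{plateau}
Consider a sequence of pairs $(\ell,m)$ satisfying~\eqref{regime}. For
every $\e>0$ there exist $T,c>0$ such that, for $\ell$ large enough, with
probability at least $1-e^{-c\ell}$,
$$\big|\chi(X^i_n)-\rho(\alpha)\big|\,\leq\,\e\qquad
\text{for all }\ 1\leq i\leq m\ \text{ and }\ T\ell\leq n\leq e^{c\ell}\,.$$
If $\alpha=0$, the same holds for all $0\leq n\leq e^{c\ell}$.
\end{theorem}

In particular, the confinement near $1/2$ found in~\cite{OW2} holds
whenever $m=o(\ell)$, and it fails when $\alpha>0$. Taking $m=\ell^2$
shows that the level $\rho^*$ cannot be lowered in theorem~\ref{main}.

\begin{corollary}
Let $y\in[0,1]$.

$\bullet$ If $y>\rho^*$, and in particular if $y=1$, then
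$$\liminf_{\ell\to\infty}\ \frac1\ell\,\ln\,\inf_{m\geq1}E\big(H(y)\big)\,>\,0\,.$$

$\bullet$ If $y<\rho^*$ and $m=\ell^2$, then $H(y)=O(\ell^3)$ with
probability tending to $1$.
\end{corollary}

Here is an outline of the proof. Suppose first that $\alpha>0$. Sampling
errors then have a large deviations cost of order $\ell$ at least. We
follow the process until the time $\tau$ at which the mean fitness becomes
too low, or some individual moves too far from it.

$\bullet$ Before $\tau$, selection hardly changes the correlations between
loci, while crossover contracts them. Their effect is thus negligible on
average over time (sections~\ref{LD} and~\ref{linkage}).

$\bullet$ It follows that the allele frequencies obey the
system~\eqref{system} up to a small error, and that the mean fitness
cannot rise much above $\rho^*$ (section~\ref{motion}).

$\bullet$ We prove that $\tau$ is exponentially large
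(section~\ref{persistence}). A bound on the variance is not enough here,
because a few fit individuals can mate with each other at a polynomial
cost. We trace back the ancestry of a positive fraction of the loci of
one individual, until they are scattered among many ancestors.

$\bullet$ Proposition~\ref{limit} then locates the population
(section~\ref{concentration}).

When $\alpha=0$, we compare the algorithm with the neutral process. Over a
number of generations of order $\ell$, the likelihood ratio has a second
moment $e^{o(\ell)}$, so that an exponentially rare event for the neutral
process is also one for the algorithm (section~\ref{neutral}). The two
cases are combined in section~\ref{final}.

\textbf{Notation.} Until section~\ref{final}, a sequence
satisfying~\eqref{regime} is fixed and $\ell$ is large. We say that a
statement depending on $n$ holds \emph{persistently} if there exists $c>0$
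such that, for $\ell$ large enough, with probability at least
$1-e^{-c\ell}$, it holds for all $n\leq e^{c\ell}$. By a union bound, it
suffices that its probability of failure be exponentially small in $\ell$,
uniformly in $n$. Finitely many persistent statements hold persistently
together. By Hoeffding's inequality, and since $m=e^{o(\ell)}$, for every
$\zeta>0$ we have, with exponentially small probability of failure,
\begin{equation}\label{initial}
\max_{1\leq i\leq m}\big|\chi(X^i_0)-1/2\big|\,\leq\,\zeta\,.
\end{equation}

\section{Large deviations estimates}\label{LD}
In sections~\ref{LD} to~\ref{concentration} we suppose that $\alpha>0$,
and we fix $\gamma>0$ such that $m\geq\gamma\ell$. Let
$0<\eta\leq r/24$ and set
$$\tau\,=\,\inf\Big\{\,n\geq0:\ f_n<1/3\ \text{ or }\
\max_i\big|\chi(X^i_n)-f_n\big|>\eta\,\Big\}\,.$$
The letter $C$ denotes constants which may change from line to line. They
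may depend on $a,r,\gamma$ and on the test function under consideration,
but not on $\eta,\ell,m,n$. For $n<\tau$ we have
\begin{equation}\label{weak}
(1-3\eta)\,\nu_n\,\leq\,\hat\nu_n\,\leq\,(1+3\eta)\,\nu_n\,.
\end{equation}

Most of our estimates hold only on average over time. For two sequences of
random variables, we write $Y_n\lesssim Y'_n$ if, for every $\zeta>0$, the
following holds persistently:
$$n\leq\tau\quad\Longrightarrow\quad
\max_{0\leq n'\leq n}\ \sum_{t=n'}^{n-1}(Y_t-Y'_t)\,\leq\,\zeta\ell\,.$$
Such relations can be added, and multiplied by bounded nonnegative factors
that do not depend on time. A relation with the sign $\pm$ is asserted for
both signs. We will use three criteria.

(i) If persistently $Y_n\leq Y'_n$ for $n<\tau$, then $Y_n\lesssim Y'_n$.

(ii) If, for every $\zeta>0$, persistently $|Y_n|\leq\zeta\ell$ for
$n\leq\tau$, then $\pm(Y_{n+1}-Y_n)\lesssim0$.

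(iii) If $Y_n$ is $\cF_{n+1}$--measurable and
$E(e^{\lambda Y_n}\,|\,\cF_n)\leq1$ for all $n$, with a fixed
$\lambda>0$, then $Y_n\lesssim0$.

The first two are immediate. For the third one, Markov's inequality shows
that a given sum exceeds $\zeta\ell$ with probability at most
$e^{-\lambda\zeta\ell}$, and we take a union bound over the pairs $(n',n)$.

We need the following form of Hoeffding's
inequality~\cite[Theorem~3.5]{Pinelis}. If $\xi_1,\dots,\xi_m$ are
independent centered random vectors in a Euclidean space, with norms at
most $b$, then for $t>0$,
\begin{equation}\label{hoeffding}
P\big(\|\xi_1+\cdots+\xi_m\|\geq mt\big)\,\leq\,2\exp\big(-mt^2/(2b^2)\big)\,.
\end{equation}
Let $e_n=p_{n+1}-p(G_n)$ be the sampling error, so that
$p_{n+1}-p_n=d_n+e_n$.

\begin{lemma}\label{sampling}
We have $E\big(\exp(\gamma\|e_n\|^2/4)\,|\,\cF_n\big)\leq3$ and
$\|e_n\|^2\lesssim C$. Moreover, let $\phi_n$ be $\cF_n$--measurable
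functions on $\{0,1\}^\ell$ with $|\phi_n|\leq b\ell$ for a constant $b$,
and let $0<\lambda\leq\gamma/(2b)$ be fixed. Then
\begin{align*}
\pm\big(\nu_{n+1}(\phi_n)-G_n(\phi_n)\big)\,&\lesssim\,
\frac{\lambda}{\gamma\ell}\Var_{G_n}(\phi_n)\,,\\
\big|\nu_{n+1}(\phi_n)-G_n(\phi_n)\big|\,&\lesssim\,
\frac{\lambda}{\gamma\ell}\Var_{G_n}(\phi_n)+\frac{\ln2}{\lambda}\,.
\end{align*}
\end{lemma}
\begin{proof}
Inequality~\eqref{hoeffding}, for vectors of norm at most $\sqrt\ell$, gives
$P(\|e_n\|^2\geq t\,|\,\cF_n)\leq2e^{-\gamma t/2}$. The exponential moment
follows by integration, and we apply (iii). Next, since
$e^z\leq1+z+z^2$ for $|z|\leq1$, the independence of the $m$ children yields
$$E\Big(e^{\pm\lambda(\nu_{n+1}(\phi_n)-G_n(\phi_n))}\,\Big|\,\cF_n\Big)
\,\leq\,\exp\big(\lambda^2\Var_{G_n}(\phi_n)/m\big)\,.$$
We apply (iii) again, with $e^{|z|}\leq e^z+e^{-z}$ for the last claim.
\end{proof}

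Let $V_n=\un\cdot\Gamma_n\un/\ell$. The variance of $\chi$ under $\nu_n$ is
$V_n/\ell$, which is at most $\|\Gamma_n\|/\ell$.

\begin{lemma}\label{steps}
For every $\zeta>0$, persistently, $\|\Gamma_n\|\leq\zeta\ell$ for
$n\leq\tau$. Persistently, for $n<\tau$,
$$\|e_n\|_\infty\leq\eta\,,\qquad\|d_n\|_\infty\leq4\eta\,,\qquad
\|d_n\|^2\leq C\eta(1+V_n)\,.$$
\end{lemma}
\begin{proof}
The matrix $\Gamma_{n+1}$ is bounded above by the average over $i$ of the
matrices $(X^i_{n+1}-p(G_n))(X^i_{n+1}-p(G_n))^{\top}$. Given $\cF_n$, these
are independent, with mean $\Gamma(G_n)$ and Frobenius norm at most $\ell$.
By~\eqref{hoeffding}, persistently,
$$\|\Gamma_{n+1}\|\,\leq\,\|\Gamma(G_n)\|+r\zeta\ell/8\,,$$
and in the same way $\|\Gamma_0\|\leq1/4+r\zeta\ell/8$. For $n<\tau$,
\eqref{repro}, \eqref{compare} and~\eqref{weak} give
$\|\Gamma(G_n)\|\leq(1-r/4)\|\Gamma_n\|+1/4$. The first claim follows by
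induction on $n$.

The bound on $\|e_n\|_\infty$ is Hoeffding's inequality at each locus, and
$\|d_n\|_\infty\leq3\eta+q$ by~\eqref{weak}. Finally,
$\|\Gamma_n\un\|^2\leq\|\Gamma_n\|\,\ell V_n$, so that~\eqref{drift} gives
$\|d_n\|^2\leq18\|\Gamma_n\|V_n/\ell+2a^2/\ell$. We conclude with the first
claim for $\zeta=\eta$.
\end{proof}

\section{Correlations between loci}\label{linkage}
We show here that the matrix $D_n$ is negligible on average, when tested
against vectors that depend regularly on the allele frequencies. For a
probability measure $\nu$ and a vector $u$, set
$$S(\nu,u)\,=\,u\cdot\Gamma(\nu)u/\ell\,,\qquad
Q(\nu,u)\,=\,u\cdot D(\nu)u/\ell\,.$$

\begin{proposition}\label{qle}
Let $g$ be a Lipschitz function on $[0,1]^2$, and let $u_n$ be the vector
with coordinates $g(p_{n,j},f_n)$, $1\leq j\leq\ell$. For $\eta$ small
enough,
$$\pm Q(\nu_n,u_n)\lesssim C\sqrt\eta\,,\qquad
S(G_n,u_n)\lesssim C\,,\qquad\|d_n\|^2\lesssim C\eta\,.$$
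\end{proposition}
\begin{proof}
Write $S_n=S(\nu_n,u_n)$ and $Q_n=Q(\nu_n,u_n)$. For $\|u\|_\infty\leq C$,
the diagonal term
$$S(\nu,u)-Q(\nu,u)\,=\,\frac1\ell\sum_ju_j^2\,p_j(\nu)\big(1-p_j(\nu)\big)$$
belongs to $[0,C]$. It varies by at most $C\eta$ when the coordinates of
$u$ and $p(\nu)$ vary by at most $C\eta$. By~\eqref{weak} and
lemma~\ref{steps}, this is persistently the case, for $n<\tau$, in each of
the three steps below.

We first apply selection and reproduction. For $n<\tau$,
\eqref{compare} and~\eqref{weak} give
$|S(\hat\nu_n,u_n)-S_n|\leq3\eta S_n$. Hence, by~\eqref{repro},
\begin{equation}\label{step1}
\big|Q(G_n,u_n)-\theta Q_n\big|\,\leq\,C\eta(1+S_n)\,,\qquad
S(G_n,u_n)\,\leq\,S_n+C\,.
\end{equation}

We next sample the new generation. Let
$\phi_n(x)=\big(u_n\cdot(x-p(G_n))\big)^2/\ell$. Then
$$S(G_n,u_n)=G_n(\phi_n)\,,\qquad
S(\nu_{n+1},u_n)=\nu_{n+1}(\phi_n)-(u_n\cdot e_n)^2/\ell\,.$$
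Since $0\leq\phi_n\leq C\ell$, the variance of $\phi_n$ under $G_n$ is at
most $C\ell S(G_n,u_n)$. Lemma~\ref{sampling} with $\lambda=\eta$ gives
$$\pm\big(\nu_{n+1}(\phi_n)-G_n(\phi_n)\big)\,\lesssim\,C\eta(1+S_n)\,.$$
The same lemma, for the function $x\mapsto u_n\cdot x$ and a value of
$\lambda$ independent of $\eta$, gives $|u_n\cdot e_n|\lesssim C(1+S_n)$.
Moreover $(u_n\cdot e_n)^2/\ell\leq C\eta|u_n\cdot e_n|$ when
$\|e_n\|_\infty\leq\eta$. Thus
\begin{equation}\label{step2}
\pm\big(Q(\nu_{n+1},u_n)-Q(G_n,u_n)\big)\,\lesssim\,C\eta(1+S_n)\,.
\end{equation}

We finally update the test vector. Let $w_n=u_{n+1}-u_n$. Persistently,
for $n<\tau$, we have $\|\Gamma_{n+1}\|\leq\eta\ell$, and then, by the
Cauchy--Schwarz inequality,
$$\big|S_{n+1}-S(\nu_{n+1},u_n)\big|\,\leq\,
2\sqrt{\eta S_{n+1}}\,\|w_n\|+\eta\|w_n\|^2\,.$$
It follows that
\begin{equation}\label{step3}
\big|Q_{n+1}-Q(\nu_{n+1},u_n)\big|\,\lesssim\,
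C\sqrt\eta\,\big(1+S_{n+1}+\|w_n\|^2\big)\,.
\end{equation}

Both $S_n$ and $|Q_n|$ are at most $C(1+\|\Gamma_n\|)$. By
lemma~\ref{steps} and criterion (ii), we may replace $Q_{n+1}$ by $Q_n$ and
$S_{n+1}$ by $S_n$ in a relation $\lesssim$ where they appear linearly.
Adding \eqref{step1}, \eqref{step2} and~\eqref{step3}, and using
$1-\theta\geq r/2$, we obtain
\begin{equation}\label{step4}
\pm Q_n\,\lesssim\,C\sqrt\eta\,\big(1+S_n+\|w_n\|^2\big)\,.
\end{equation}
Since $S_n\leq Q_n+C$, for $\eta$ small enough this implies
\begin{equation}\label{step5}
S_n\,\lesssim\,C\big(1+\|w_n\|^2\big)\,.
\end{equation}
Take first $g=1$. Then $w_n=0$, so that $V_n\lesssim C$, and
$\|d_n\|^2\lesssim C\eta$ by lemma~\ref{steps}. For a general $g$, the
inequality $\ell(f_{n+1}-f_n)^2\leq\|p_{n+1}-p_n\|^2$ now gives
$$\|w_n\|^2\,\leq\,C\|d_n+e_n\|^2\,\lesssim\,C\,.$$
We insert this bound in \eqref{step5}, \eqref{step4} and~\eqref{step1}.
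\end{proof}

\section{Motion of the allele frequencies}\label{motion}
We can now show that the process is a small perturbation of the
system~\eqref{system}.

\begin{proposition}\label{fluid}
Let $h$ be a polynomial. For $\eta$ small enough,
$$\pm\sum_{j=1}^\ell\Big(h(p_{n+1,j})-h(p_{n,j})
-\frac1\ell\,\cL_{1/f_n}h(p_{n,j})\Big)\,\lesssim\,C\sqrt\eta\,.$$
\end{proposition}
\begin{proof}
Let $u_n$ have coordinates $h'(p_{n,j})$, and let
$W_n=\sum_jh''(p_{n,j})e_{n,j}^2$. By Taylor's formula and
lemma~\ref{steps}, persistently for $n<\tau$, the sum
$\sum_j\big(h(p_{n+1,j})-h(p_{n,j})\big)$ differs from
$$u_n\cdot d_n+u_n\cdot e_n+W_n/2$$
by at most
$$C\big(\eta\|d_n+e_n\|^2+\|d_n\|^2+\|d_n\|\,\|e_n\|\big)
\,\leq\,C\Big(\frac{\|d_n\|^2}{\sqrt\eta}+\sqrt\eta\,\|e_n\|^2\Big)
\,\lesssim\,C\sqrt\eta\,.$$
We examine the three terms. By~\eqref{drift}, for $n<\tau$,
\begin{multline*}
u_n\cdot d_n\,=\,\frac1\ell\sum_jh'(p_{n,j})
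\Big(\frac{p_{n,j}(1-p_{n,j})}{f_n}+a(1-2p_{n,j})\Big)\\
+(1-2q)\frac{u_n\cdot D_n\un}{\ell f_n}+O(q)\,.
\end{multline*}
With $v_n=u_n/\max(f_n,1/3)$, we have for $n<\tau$
$$\frac{u_n\cdot D_n\un}{\ell f_n}\,=\,
\frac14\big(Q(\nu_n,v_n+\un)-Q(\nu_n,v_n-\un)\big)\,.$$
By proposition~\ref{qle}, this quantity and its opposite are
$\lesssim C\sqrt\eta$. For the second term, lemma~\ref{sampling} with
$\lambda=\eta$ and proposition~\ref{qle} give
$$\pm u_n\cdot e_n\,\lesssim\,C\eta\,S(G_n,u_n)\,\lesssim\,C\eta\,.$$
For the third term, set $\overline W_n=E(W_n\,|\,\cF_n)$. Since
$\ell/m\to1/\alpha$, for $n<\tau$ and $\ell$ large,
\begin{align*}
\overline W_n\,&=\,\frac1m\sum_jh''(p_{n,j})\,p_j(G_n)\big(1-p_j(G_n)\big)\\
&=\,\frac1{\alpha\ell}\sum_jh''(p_{n,j})\,p_{n,j}(1-p_{n,j})+O(\eta)\,.
\end{align*}
We have $|W_n|\leq C\|e_n\|^2$. The exponential moment of
lemma~\ref{sampling} and the inequality $e^z\leq1+z+z^2e^{|z|}$ show that,
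for $\eta$ small enough,
$$E\big(e^{\pm\eta(W_n-\overline W_n)}\,\big|\,\cF_n\big)\,\leq\,e^{C\eta^2}\,.$$
By (iii), $\pm(W_n-\overline W_n)\lesssim C\eta$. The sum of these estimates
is the claim.
\end{proof}

\begin{corollary}\label{mean}
Let $\e>0$. For $\eta$ small enough and for every $\zeta>0$, persistently,
for $n'\leq n\leq\tau$,
$$|f_n-f_{n'}|\,\leq\,(2+a)\frac{n-n'}{\ell}+\zeta\,,\qquad
\frac12-2\e\,\leq\,f_n\,\leq\,\rho^*+2\e\,.$$
\end{corollary}
\begin{proof}
We may suppose that $\zeta\leq\e/3$. Proposition~\ref{fluid} with $h(p)=p$
shows that, persistently, for $n'\leq n\leq\tau$,
\begin{equation}\label{meaneq}
\Big|f_n-f_{n'}-\frac1\ell\sum_{t=n'}^{n-1}b_t\Big|\,\leq\,
C\sqrt\eta\ \frac{n-n'}{\ell}+\zeta\,,
\end{equation}
where $b_t=(\ell f_t)^{-1}\sum_jp_{t,j}(1-p_{t,j})+a(1-2f_t)$. By concavity,
$$a(1-2f_t)\,\leq\,b_t\,\leq\,1-f_t+a(1-2f_t)\,=\,(1+2a)(\rho^*-f_t)\,.$$
We choose $\eta$ such that $C\sqrt\eta\leq\min(1,2a\e)$. As $|b_t|\leq1+a$,
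the first claim follows. By~\eqref{initial} we may suppose that
$|f_0-1/2|\leq\e$. If $f_n>\rho^*+\e$, let $n'\geq1$ be the smallest time
such that $f_t>\rho^*+\e$ for all $n'\leq t\leq n$. The first claim gives
$f_{n'}\leq f_{n'-1}+2\zeta\leq\rho^*+\e+2\zeta$. From $n'$ to $n$ we have
$b_t\leq-2a\e$, so that~\eqref{meaneq} gives
$f_n\leq f_{n'}+\zeta\leq\rho^*+2\e$. The lower bound is proved in the same
way, since $b_t\geq2a\e$ when $f_t<1/2-\e$.
\end{proof}

\section{Persistence time}\label{persistence}
All the previous estimates stop at $\tau$, and we now prove that this time
is exponentially large. The next lemma turns a bound on finitely many
moments of the fitness into an exponential tail bound for a single
individual. For $\omega\in\{0,1\}$, let $\chi_\omega(x)$ be the proportion of
the loci of $x$ carrying the letter $\omega$.

\begin{lemma}\label{tail}
There exist an integer $K$ and $c>0$, depending only on $a,r,\gamma,\eta$,
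such that the following holds for $\ell$ large enough. Let $N\geq1$,
$\omega\in\{0,1\}$ and $y\geq\eta/2$. Set $y_n=y+(2+a)(N-n)/\ell$ and
suppose that $y_0\geq1/2$. For $0\leq n<N$, define
$$E_n\,=\,\big\{\,\tau>n\,\big\}\cap
\big\{\,\hat\nu_t(\chi_\omega^b)\leq y_t^b\
\text{ for all }\ 1\leq b\leq K,\ 0\leq t\leq n\,\big\}\,.$$
Then, for $1\leq i\leq m$,
$$P\big(E_{N-1}\,,\ \chi_\omega(X^i_N)\geq y+\eta/4\big)\,\leq\,e^{-c\ell}\,.$$
\end{lemma}
\begin{proof}
Set $M=12/r$, and define $\beta>0$ by $e^{3\beta}=1+\eta/8$. Choose $K\geq1$
such that
\begin{equation}\label{choiceK}
\forall\,b>K\qquad
1+\frac4M\Big(\frac{1+e^\beta}2\Big)^b\,\leq\,\frac r4\,\frac{e^{\beta b}}M\,,
\end{equation}
and then $\kappa>0$ such that
\begin{equation}\label{choicekappa}
\frac{M\kappa}\gamma\leq\frac r8\,,\qquad
\frac{4(1+a)\kappa}\eta\leq\frac r4\,,\qquad
\kappa\leq\frac\eta8\,,\qquad1-\kappa\geq e^{-\beta}\,.
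\end{equation}
Let $k=\lfloor\kappa\ell\rfloor$, so that $K<k\leq m$, and let
$\bar y_n=y_n/(1-\kappa)$. Let $J$ be a uniform random injection from
$\{1,\dots,k\}$ to $\{1,\dots,\ell\}$, independent of the process. For
$B\subset\{1,\dots,k\}$, we denote by $[B]$ the set of the genotypes carrying
$\omega$ at all the loci of $J(B)$. We call $B$ \emph{large} if $|B|>K$, and
\emph{small} otherwise. For a family $\cB=(B_1,\dots,B_s)$ of disjoint large
sets, possibly empty, we define
$$U_n(\cB)\,=\,P\big(E_{n-1}\,,\ X^i_n\in[B_i]\ \text{ for }\ 1\leq i\leq s\big)\,,$$
where $E_{-1}$ is the sure event. We prove by induction on $n\leq N$ that,
for all such families,
\begin{equation}\label{induction}
U_n(\cB)\,\leq\,\prod_{i=1}^s\frac1M\big(\bar y_ne^\beta\big)^{|B_i|}\,.
\end{equation}
For $n=0$, the left side is $\prod_i2^{-|B_i|}$. The inequality holds since
$\bar y_0\geq1/2$, and $e^{\beta|B_i|}\geq M$ by~\eqref{choiceK}.

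Suppose that~\eqref{induction} holds at time $n<N$. Given $\cF_n$ and $J$,
the events $X^i_{n+1}\in[B_i]$ are independent, with probabilities
$G_n([B_i])$. Given the inherited letters, a child carries $\omega$ at a
given locus with probability at most $q$ plus the indicator that it
inherited $\omega$ there. Expanding the product over the loci, we get
$$G_n([B])\,\leq\sum_{B=B^0\sqcup B^1\sqcup B^2}
\pi(B^0,B^1,B^2)\,\hat\nu_n([B^1])\,\hat\nu_n([B^2])\,,$$
where
$$\pi(B^0,B^1,B^2)\,=\,q^{|B^0|}
\Big(r\,2^{-|B^1|-|B^2|}+(1-r)1_{B^2=\emptyset}\Big)\,.$$
Fix a splitting of each $B_i$, and call the sets $B_i^1,B_i^2$ the pieces.
We have to bound the expectation of $1_{E_n}\prod\hat\nu_n([B'])$, where
$B'$ runs over the pieces.

Let $B'$ be a small piece. We condition on $\cF_n$ and on the values of $J$
outside $B'$, which determine all the other factors. Each locus of $J(B')$
is then drawn among at least $\ell-k$ loci. The conditional expectation of
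$\hat\nu_n([B'])$ is thus at most
$\hat\nu_n(\chi_\omega^{|B'|})/(1-\kappa)^{|B'|}$, which is at most
$\bar y_n^{\,|B'|}$ on $E_n$. We remove in this way the small pieces, one
after the other.

Let $B'_1,\dots,B'_h$ be the large pieces. For these we use
$\hat\nu_n\leq(1+3\eta)\nu_n$, and then $1_{E_n}\leq1_{E_{n-1}}$. The
product $\prod_l\nu_n([B'_l])$ is the conditional probability that
$X_n^{I_l}\in[B'_l]$ for all $l$, where $I_1,\dots,I_h$ are independent
uniform indices in $\{1,\dots,m\}$. Let $\cB'$ be the family obtained by
merging the pieces with the same index, and let $h-\Delta$ be its number of
sets. The generation $n$ is exchangeable given the earlier ones, so
that
$$E\Big(1_{E_{n-1}}\prod_l\nu_n([B'_l])\Big)\,=\,E\big(U_n(\cB')\big)
\,\leq\,E\big(M^\Delta\big)\prod_l\frac1M\big(\bar y_ne^\beta\big)^{|B'_l|}\,.$$
Each index repeats an earlier one with conditional probability at most
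$k/m$. Hence $E(M^\Delta)\leq(1+Mk/m)^h$. Set $\vartheta=1+r/3$, and note that
$(1+3\eta)(1+Mk/m)\leq(1+r/8)^2\leq\vartheta$.

We have bounded the expectation by a product over the pieces. An empty
piece contributes $1$, and any piece of size $b'$ contributes at most
$\bar y_n^{\,b'}(1+\vartheta e^{\beta b'}/M)$. We can now sum over the
splittings of each $B_i$ separately. By the multinomial formula, the sum
for a set of size $b>K$ is at most
$$(\bar y_n+q)^b\bigg(1+\frac{2\vartheta}M\Big(\frac{1+e^\beta}2\Big)^b
+\Big((1-r)\vartheta+\frac{\vartheta^2}M\Big)\frac{e^{\beta b}}M\bigg)\,.$$
We have $(1-r)\vartheta\leq1-2r/3$ and $\vartheta^2/M\leq r/6$. In view
of~\eqref{choiceK}, the large bracket is at most $(1-r/4)e^{\beta b}/M$.
Moreover, by~\eqref{choicekappa},
$$\Big(\frac{\bar y_n+q}{\bar y_{n+1}}\Big)^b\,\leq\,
\Big(1+\frac{2+2a}{\ell\,y_{n+1}}\Big)^k\,\leq\,e^{r/4}\,.$$
Since $(1-r/4)e^{r/4}\leq1$, this proves~\eqref{induction} at time $n+1$.

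To conclude, we may suppose that $i=1$ and $y\leq1$. A genotype $x$ with
$\chi_\omega(x)\geq y+\eta/4$ belongs to $[\{1,\dots,k\}]$ with probability at
least $(y+\eta/4-\kappa)^k\geq(ye^{3\beta})^k$. On the other hand,
\eqref{induction} for the single set $\{1,\dots,k\}$ gives
$U_N\leq(ye^{2\beta})^k$. The probability in the statement is therefore at
most $e^{-\beta k}$.
\end{proof}

\begin{theorem}\label{tau}
For $\eta$ small enough, there exists $c>0$ such that, for $\ell$ large
enough, $P(\tau\leq e^{c\ell})\leq e^{-c\ell}$.
\end{theorem}
\begin{proof}
Take $\eta$ as in corollary~\ref{mean} with $\e=1/12$, let $K$ be given by
lemma~\ref{tail}, and choose $0<\zeta\leq\eta/4$ such that
$2K\sqrt\zeta\leq(\eta/4)^K$. We work on the event where
\eqref{initial} and the conclusions of lemma~\ref{steps} and
corollary~\ref{mean} hold, for this $\zeta$, up to time $e^{c\ell}$. For $c$
small enough, its complement has probability at most $e^{-2c\ell}$.

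Suppose that $\tau=N\leq e^{c\ell}$. We have $N\geq1$ by~\eqref{initial},
and $f_N\geq1/3$ by corollary~\ref{mean}. Thus there exist $i$ and $\omega$
such that $\chi_\omega(X^i_N)>\mu_N+\eta$, where $\mu_n=\nu_n(\chi_\omega)$.
Let $y$ be a multiple of $\eta/4$ in $[\mu_N+\eta/2,\mu_N+3\eta/4]$, and
define $y_n$ as in lemma~\ref{tail}. By corollary~\ref{mean},
$$\forall\,n\leq N\qquad\mu_n+\eta/4\,\leq\,y_n\,.$$
In particular $y_0\geq1/2$. For $n<N$, the variance of $\chi_\omega$ under
$\nu_n$ is at most $\zeta$, and $\hat\nu_n\leq2\nu_n$. Hence, for
$1\leq b\leq K$,
$$\hat\nu_n(\chi_\omega^b)\,\leq\,\mu_n^b+b\,\hat\nu_n\big(|\chi_\omega-\mu_n|\big)
\,\leq\,\mu_n^b+2K\sqrt\zeta\,\leq\,(\mu_n+\eta/4)^b\,\leq\,y_n^b\,.$$
So the event estimated in lemma~\ref{tail} occurs for some
$(N,i,\omega,y)$. There are at most $Cme^{c\ell}/\eta$ such quadruples, and
$m=e^{o(\ell)}$. For $c$ small enough, a union bound completes the proof.
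\end{proof}

\section{Concentration near \texorpdfstring{$\rho(\alpha)$}{rho}}
\label{concentration}
This section proves theorem~\ref{plateau} for $\alpha>0$. To a sequence of
vectors $p_n\in[0,1]^\ell$ we associate the moments
$$Z_{n,k}\,=\,\frac1\ell\sum_{j=1}^\ell(1-p_{n,j})^k\,,\qquad
Z_n=(Z_{n,k})_{k\geq0}\,,\qquad f_n=1-Z_{n,1}\,.$$
The following lemma is deterministic.

\begin{lemma}\label{pseudo}
For every $\e>0$ there exists an integer $T\geq1$ with the following
property. Let $\ell\geq T$, and let $(p_n)_{0\leq n\leq T\ell}$ satisfy
$f_n\geq1/3$ for all $n$, and
$$\Big|Z_{n,k}-Z_{n',k}-\frac1\ell\sum_{t=n'}^{n-1}
\big(\cA_{1/f_t}Z_t\big)_k\Big|\,\leq\,\frac1T$$
for $1\leq k\leq T$ and $0\leq n'\leq n\leq T\ell$. Then
$|f_{T\ell}-\rho(\alpha)|\leq\e$.
\end{lemma}
\begin{proof}
Suppose that there is a counterexample for each $T$, and consider the
functions $t\mapsto Z_{T\ell+\lfloor t\ell\rfloor,k}$ on $[-T,0]$. For fixed
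$k$, the terms $(\cA_{1/f_t}Z_t)_k$ are uniformly bounded. So, as
$T\to\infty$, these functions are at a vanishing uniform distance from
functions with a common Lipschitz constant. By the Arzel\`a--Ascoli theorem
and a diagonal extraction, they converge locally uniformly along a
subsequence, for every $k$, to continuous functions $z_k$ on
$]-\infty,0]$. The limit satisfies the integral form of~\eqref{system},
hence~\eqref{system} itself. It also satisfies
$1=z_0\geq z_1\geq\cdots\geq0$, $z_1\leq2/3$ and
$|1-z_1(0)-\rho(\alpha)|\geq\e$. This contradicts
proposition~\ref{limit}.
\end{proof}

Let $\e>0$, and let $T$ be associated to $\e/2$ by the lemma. We choose
$\eta\leq\e/2$ so small that theorem~\ref{tau} applies, and that
proposition~\ref{fluid} applies to the polynomials $(1-p)^k$,
$1\leq k\leq T$, with $C\sqrt\eta\leq1/(2T^2)$. We take $\zeta=1/(2T)$ in the
definition of $\lesssim$. Then, persistently, $n<\tau$, and for
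$n\geq T\ell$ the sequence $p_{n-T\ell},\dots,p_n$ satisfies the hypotheses
of the lemma. For such $n$ and for all $i$,
$$\big|\chi(X^i_n)-\rho(\alpha)\big|\,\leq\,\eta+\big|f_n-\rho(\alpha)\big|
\,\leq\,\e\,,$$
which is the assertion of theorem~\ref{plateau}.

\section{The neutral regime}\label{neutral}
We suppose now that $\alpha=0$. For $\eta>0$, let $\cN(\eta)$ be the set of
the populations all of whose individuals satisfy $|\chi-1/2|\leq\eta$. Let
$\sigma$ be the exit time from $\cN(2\eta)$, set $N=\lceil\ell/a\rceil$, and
consider the event
$$F\,=\,\{\,\sigma\leq N\,\}\cup\{\,X_N\notin\cN(\eta)\,\}\,.$$

\begin{proposition}\label{small}
For $\eta$ small enough and $\ell$ large enough, for every starting
population in $\cN(\eta)$, we have $P(F)\leq e^{-\eta^2\ell/5}$.
\end{proposition}
\begin{proof}
Let $P^0$ be the law of the neutral process, in which the parents are
chosen uniformly. In this proof the history also records the pedigree, that
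is, the indices of the two parents of each child, and whether a crossover
took place.

Under $P^0$, conditionally on the pedigree, the $\ell$ loci evolve
independently. The conditional mean of $\chi(X^i_n)-1/2$ is $(1-2q)^n$ times
a convex combination of the initial values of $\chi-1/2$. Its absolute value
is at most $\eta$ for all $n$, and at most $\eta/2$ for $n=N$. On $F$, the
fitness of some individual thus deviates from its conditional mean by more
than $\eta/2$. By Hoeffding's inequality,
\begin{equation}\label{neutralbound}
P^0(F)\,\leq\,2mNe^{-\eta^2\ell/2}\,.
\end{equation}

Let $L_n$ be the density of $P$ with respect to $P^0$ on $\cF_n$, and let
$v_n$ be the variance of $\chi$ under $\nu_n$. Set $b=144/r$. We take
$\eta\leq1/12$ so small that
$$\Big(\frac{1+4\eta}{1-4\eta}\Big)^2\leq1+\frac r8\,,\qquad
e^z\leq1+\Big(1+\frac r8\Big)z\quad\text{for }\ 0\leq z\leq16b\eta^2\,.$$
Suppose that $\sigma>n$, so that $f_n\geq1/3$. The ratio $L_{n+1}/L_n$ is
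the product of $\chi/f_n$ over the $2m$ chosen parents. Hence, for any
nonnegative function $\Phi$ of the population,
\begin{equation}\label{tilt}
E^0\big(L_{n+1}^2\Phi(X_{n+1})\,\big|\,\cF_n\big)
=L_n^2\Big(1+\frac{v_n}{f_n^2}\Big)^{2m}\widetilde E(\Phi)
\leq L_n^2\,e^{18mv_n}\widetilde E(\Phi)\,.
\end{equation}
Here $\widetilde E$ refers to $m$ independent children with law
$R\tilde\nu$, where $\tilde\nu$ is the probability measure proportional to
$\chi^2\nu_n$. Let $\tilde f$ and $\tilde v$ be the mean and the variance of
$\chi$ under $R\tilde\nu$. We have $|\tilde f-1/2|\leq2\eta$ and
$\tilde\nu\leq(1+r/8)\nu_n$. By~\eqref{repro} and~\eqref{compare},
$$\tilde v\,\leq\,(1-r/2)(1+r/8)\,v_n+1/(4\ell)\,.$$
Moreover $mv_{n+1}\leq\sum_i(\chi(X^i_{n+1})-\tilde f)^2$, and each term of
this sum is at most $16\eta^2$ if $\sigma>n+1$. By independence,
\begin{align*}
\widetilde E\big(e^{bmv_{n+1}}1_{\sigma>n+1}\big)\,&\leq\,
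\big(1+(1+r/8)\,b\tilde v\big)^m\\
&\leq\,\exp\big(bm(1-r/8)v_n+bm/\ell\big)\,.
\end{align*}
Since $br/8=18$, the contraction of the variance compensates for the factor
$e^{18mv_n}$ in~\eqref{tilt}. More precisely, the variables
$Y_n=L_n^2e^{bmv_n}1_{\sigma>n}$ satisfy
$$E^0(Y_{n+1})\,\leq\,e^{bm/\ell}E^0(Y_n)\,,\qquad Y_0\leq e^{bm}\,.$$
Taking $\Phi=1$ in~\eqref{tilt}, we also have
$E^0(L_{n+1}^21_{\sigma>n})\leq E^0(Y_n)$. As $\sigma\geq1$ and $m=o(\ell)$,
$$E^0\big(L_{\sigma\wedge N}^2\big)\,\leq\,
\sum_{n=0}^{N-1}E^0\big(L_{n+1}^21_{\sigma>n}\big)
\,\leq\,Ne^{bm(1+N/\ell)}\,=\,e^{o(\ell)}\,.$$
The event $F$ is determined at time $\sigma\wedge N$. The Cauchy--Schwarz
inequality gives $P(F)^2\leq P^0(F)\,E^0(L^2_{\sigma\wedge N})$, and we
conclude with~\eqref{neutralbound}.
\end{proof}

By~\eqref{initial}, the initial population lies in $\cN(\eta)$ except with an
exponentially small probability. We apply the proposition and the Markov
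property to successive blocks of $N$ generations. A union bound shows that
$X_n\in\cN(2\eta)$ persistently. With $\eta\leq\e/2$, this proves
theorem~\ref{plateau} for $\alpha=0$.

\section{Arbitrary population sizes}\label{final}
It remains to prove theorem~\ref{main}. Let $\e>0$. Along any sequence
satisfying~\eqref{regime}, we have persistently
\begin{equation}\label{barrier}
\max_{1\leq i\leq m}\chi(X^i_n)\,<\,\rho^*+\e\,.
\end{equation}
For $\alpha=0$ this follows from section~\ref{neutral}, since $\rho^*>1/2$.
For $\alpha>0$ it follows from theorem~\ref{tau} and from
corollary~\ref{mean}, applied with $\e/4$ and a small $\eta<\e/2$.

Suppose that theorem~\ref{main} fails for $\e$. For every integer $k\geq1$,
we can then find $\ell_k\geq k$ and $m_k\geq1$ for which
\begin{equation}\label{absurd}
P\big(H(\rho^*+\e)\leq e^{\ell_k/k}\big)\,>\,e^{-\ell_k/k}\,.
\end{equation}
If $m_k\geq e^{\ell_k/k}$, this event involves only individuals of the
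initial generation. By Hoeffding's inequality its probability is at most
$\exp(\ell_k/k-2\e^2\ell_k)$, which contradicts~\eqref{absurd} for large $k$.
Hence $(\ln m_k)/\ell_k\to0$. We extract a subsequence along which
$m_k/\ell_k$ converges in $[0,+\infty]$, so that~\eqref{regime} holds. An
individual of rank at most $e^{\ell_k/k}$ belongs to a generation
$n\leq e^{\ell_k/k}$. Therefore~\eqref{barrier} bounds the probability
in~\eqref{absurd} by $e^{-c\ell_k}$, for a fixed $c>0$ and all large $k$ in
the subsequence. This contradiction proves the theorem.

\appendix
\section{Properties of the limit system}
We prove here proposition~\ref{limit}. Let $\alpha\in\,]0,+\infty]$. For
finite $\alpha$, let $\pi_s$ be the probability measure on $[0,1]$ with
density $w$ proportional to $e^{2\alpha sp}(p(1-p))^{2\alpha a-1}$. We have
$2\alpha w\,\cL_sh=(p(1-p)wh')'$, and $p(1-p)w$ vanishes at $0$ and $1$.
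Thus
\begin{equation}\label{stationary}
\pi_s(\cL_sh)\,=\,0\qquad\text{for every polynomial }h\,.
\end{equation}
For $\alpha=\infty$, let $\pi_s$ be the Dirac mass at $\Lambda(s)$, which
also satisfies~\eqref{stationary}. In both cases the mean of $\pi_s$ is
$\Lambda(s)$.

\begin{lemma}\label{monotone}
The function $\Lambda$ is continuous and strictly increasing, with
$\Lambda(0)=1/2$ and $\Lambda<1$. The function $s\mapsto\Lambda(s)/s$ is
strictly decreasing on $]0,+\infty[$.
\end{lemma}
\begin{proof}
The first claim is clear for $\alpha=\infty$. For finite $\alpha$ it follows
from the symmetry of $\pi_0$ and the identity
$\Lambda'(s)=2\alpha\Var_{\pi_s}(p)$. Set $\mu=2\Lambda-1$. It suffices to show
that $\mu(s)/s$ is nonincreasing. Taking $h(p)=p$ in~\eqref{stationary}, we
get
$$\pi_s\big(p(1-p)\big)\,=\,a\mu(s)/s\,.$$
For $\alpha=\infty$ the left side is $(1-\mu(s)^2)/4$, and we are done. For
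finite $\alpha$ it equals $(1-\mu(s)^2)/4-\Var_{\pi_s}(p)$, so that
$\mu'=\alpha(1-\mu^2)-4\alpha a\mu/s$. Multiplying by $s^{4\alpha a}$ and
integrating, we obtain
$$\frac{\mu(s)}s\,=\,\alpha\int_0^1t^{4\alpha a}\big(1-\mu(ts)^2\big)\,dt\,,$$
which is nonincreasing because $\mu$ is nonnegative and increasing.
\end{proof}

The map $y\mapsto\Lambda(1/y)$ is thus continuous and decreasing on $]0,1]$,
with values in $]1/2,1[$. It has a unique fixed point $\rho(\alpha)$, and
$\rho(\alpha)>1/2$. Let now $z$ be a solution as in
proposition~\ref{limit}, and set $f=1-z_1$.

\begin{lemma}\label{comparison}
Let $s\in[1,3]$. If $s(t)\leq s$ for all $t\leq0$, then $f\leq\Lambda(s)$. If
$s(t)\geq s$ for all $t\leq0$, then $f\geq\Lambda(s)$.
\end{lemma}
\begin{proof}
Let $z^s_k=\pi_s((1-p)^k)$. By~\eqref{stationary}, $\cA_sz^s=0$. Set
$\delta=z^s-z$ in the first case and $\delta=z-z^s$ in the second one. Since
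$z_{k+1}\leq z_k$, in both cases
$$\delta_0=0\,,\qquad|\delta_k|\leq1\,,\qquad
\delta_k'\,\leq\,(\cA_s\delta)_k\quad\text{for }k\geq1\,.$$
Fix $t_0<0$ and $\xi>0$, and define on $[t_0,0]$
$$\psi_k(t)\,=\,e^{-a(t-t_0)}+\xi k\,e^{4(t-t_0)}\,,\qquad k\geq0\,.$$
The operator $\cA_s$ sends the constant sequence $1$ to $(-ak)_k$, and the
sequence $(k)_k$ to a sequence bounded above by $(3k)_k$. Hence
$\psi_k'>(\cA_s\psi)_k$ for $k\geq1$. We have $\delta_k<\psi_k$ at time $t_0$
for all $k$, and at all times if $k=0$ or $k\geq1/\xi$. If this strict
inequality failed somewhere, there would be a first time of failure, with
equality at some $k\geq1$. At this time $(\delta_k-\psi_k)'\geq0$. But the
off--diagonal coefficients of $\cA_s$ are nonnegative, so that
$$(\delta_k-\psi_k)'\,<\,\big(\cA_s(\delta-\psi)\big)_k\,\leq\,0\,,$$
a contradiction. Thus $\delta_1<\psi_1$ on $[t_0,0]$. Letting $\xi\to0$ and
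then $t_0\to-\infty$, we get $\delta_1\leq0$, which is the claim.
\end{proof}

Let $f_-$ and $f_+$ be the infimum and the supremum of $f$ on $]-\infty,0]$.
They belong to $[1/3,1]$, and $1/f_+\leq s(t)\leq1/f_-$.
Lemma~\ref{comparison} gives $f_+\leq\Lambda(1/f_-)$ and
$f_-\geq\Lambda(1/f_+)$, whence
$$f_+\,\Lambda(1/f_+)\,\leq\,f_+f_-\,\leq\,f_-\,\Lambda(1/f_-)\,.$$
By lemma~\ref{monotone}, the map $y\mapsto y\Lambda(1/y)$ is strictly
increasing. Therefore $f_+=f_-$, and this common value solves
$y=\Lambda(1/y)$. Proposition~\ref{limit} is proved.

\end{document}
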